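\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boR}{\mathbb R}
\newcommand{\p}{\mathfrak p}
\newcommand{\bx}{\mathbf x}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The relative Bass theorem without projectivity}
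\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $R\rarrow A$ be a ring homomorphism.
 Positselski proved that cotorsion left $A$-modules are detected by
restriction to $R$ when $A$ is finitely generated and projective as
a right $R$-module, and asked whether projectivity is needed.
 We show that it suffices for $A$ to be of type $FP_\infty$ over~$R$.
 If $A$ is only of type $FP_n$, then every $\aleph_n$-presented flat
$A$-module can still be built from modules induced from flat
$R$-modules, by transfinite extensions and direct summands.
 The bound $\aleph_n$ is sharp for every~$n$, even for surjections of
commutative rings.
 In particular, Positselski's question about finitely presented algebras
has a negative answer.
 For a right Noetherian algebra $A$ over a commutative ring $R$, we prove
that restriction to $R$ detects cotorsion modules if and only if all
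the fibers of $A$ are right Artinian.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 By Bass' Theorem~P~\cite{Bas}, the rings over which all flat left
modules are projective are those satisfying the descending chain
condition on principal right ideals.
 They are called \emph{left perfect}, and finite-dimensional algebras
over a field are the basic examples.
 In~\cite{Pos}, Positselski found out what becomes of these examples
when the field is replaced by an arbitrary ring.

 Let us recall the terminology.
 A left module $C$ is \emph{cotorsion} if $\Ext^1(F,C)=0$ for every flat
left module~$F$.
 Given a ring homomorphism $R\rarrow A$, a left $A$-module $F$ is
\emph{$A/R$-flaprojective}~\cite[Section~1.6]{Pdomc} if
$\Ext^1_A(F,C)=0$ whenever the $A$-module $C$ is cotorsion over~$R$.
 Equivalently, $F$ is a direct summand of a transfinite extension of
modules $A\ot_RG$ with $G$ flat over~$R$ \cite[Theorem~3.5]{Pos}.
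 The homomorphism $R\rarrow A$ is \emph{relatively left perfect} if all
flat left $A$-modules are $A/R$-flaprojective.
 This happens exactly when all left $A$-modules that are cotorsion over
$R$ are cotorsion over~$A$ \cite[Corollary~3.6]{Pos}.
 When $R$ is a field, it means that $A$ is left perfect.

 The main result of~\cite{Pos} says that $R\rarrow A$ is relatively left
perfect if the right $R$-module $A$ is finitely generated and projective.
 In~\cite[Question~3.9]{Pos} it is asked whether projectivity can be
dropped, and in particular whether it is enough that $A$ be an algebra
over a commutative ring $R$ which is finitely presented as a module.
 The introduction to~\cite{Pos} also asks for a relative analogue of
the characterizations in Theorem~P.
 We answer the first question, and we answer the second one for
Noetherian algebras.

 For $0\le n\le\infty$, a module is \emph{of type $FP_n$} if it has
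a free resolution $P_\bu$ with $P_p$ finitely generated for all
$p\le n$.
 So $FP_0$ means finitely generated and $FP_1$ means finitely presented.
 Our first result imposes no condition on the projective or flat
dimension of $A$, and none on the ring~$R$.

\begin{thm} \label{main-infinity}
 Let $R\rarrow A$ be a ring homomorphism such that the right $R$-module
$A$ is of type $FP_\infty$.
 Then: \par
\textup{(a)} the cotorsion left $A$-modules are precisely the left
$A$-modules that are cotorsion over~$R$; \par
\textup{(b)} the flat left $A$-modules are precisely the direct summands
of transfinite extensions of the modules $A\ot_RG$, where $G$ ranges
over the flat left $R$-modules.
\end{thm}

 This applies whenever $R$ is right Noetherian and $A$ is a finitely
generated right $R$-module, or $R$ is right coherent and $A$ is
a finitely presented right $R$-module.

 The second result shows that $FP_\infty$ cannot be weakened to any
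$FP_n$, and determines up to which cardinality the conclusion survives.
 We call a module \emph{$\aleph_n$-presented} if it has a presentation
with at most $\aleph_n$ generators and at most $\aleph_n$ relations.

\begin{thm} \label{main-finite}
 Let $n\ge0$ be an integer. \par
\textup{(a)} Let $R\rarrow A$ be a ring homomorphism such that the right
$R$-module $A$ is of type~$FP_n$.
 Then all\/ $\aleph_n$-presented flat left $A$-modules are
$A/R$-flaprojective.
 If moreover $|A|\le\aleph_n$, then $R\rarrow A$ is relatively left
perfect. \par
\textup{(b)} There is a surjective homomorphism $R\rarrow A$ of
commutative rings of cardinality\/ $\aleph_{n+1}$ such that $A$ is of
type $FP_n$ over $R$, but some\/ $\aleph_{n+1}$-presented flat
$A$-module is not $A/R$-flaprojective.
 For $n\ge1$, the kernel of $R\rarrow A$ can be taken to be generated
by $n$~elements.
\end{thm}

 For $n=1$ we obtain a commutative ring $R$ and an element $x\in R$ such
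that $R\rarrow R/xR$ is not relatively perfect.
 Thus~\cite[Question~3.9]{Pos} has a negative answer, and the least
cardinality of a finitely presented counterexample $A$ is
exactly~$\aleph_2$.

 In the third result there is no finiteness assumption on $A$ over~$R$.
 We write $k(\p)$ for the residue field of a prime ideal~$\p$.

\begin{thm} \label{main-noetherian}
 Let $R$ be a commutative ring and $A$ be a right Noetherian
$R$-algebra.
 The following conditions are equivalent:
\begin{enumerate}
\item $R\rarrow A$ is relatively left perfect;
\item the ring $A\ot_Rk(\p)$ is left perfect for every prime
ideal\/ $\p\subset R$;
\item the ring $A\ot_Rk(\p)$ is right Artinian for every prime
ideal\/ $\p\subset R$.
\end{enumerate}
\end{thm}

 Let us comment on the proofs and their sources.
 From~\cite{Pos} we take the plan of resolving an $R$-cotorsion
$A$-module by induced cotorsion modules and then applying the cotorsion
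periodicity theorem of Bazzoni, Cort\'es-Izurdiaga, and
Estrada~\cite{BCE}.
 There the induced modules are cotorsion because projectivity turns
$A\ot_R{-}$ into a Hom functor.
 We induce only \emph{flat} cotorsion modules.
 It is known that these are preserved by finite extensions of scalars
between coherent rings, where they are pure-injective; see
Bird~\cite{Bir}.
 Over arbitrary rings we use a twisted complex in the manner of
Wall~\cite{Wal}, together with a purity argument.

 The counterexamples use a higher version of the classical obstruction
to lifting a module along a square-zero
extension (cf.~\cite[Chapter~IV]{Ill}).
 Its nonvanishing is deduced from Mitchell's theorem on derived inverse
limits~\cite{Mit}.
 The proof of Theorem~\ref{main-noetherian} is independent of the other
two; it combines periodicity with the Gruson--Jensen description of
pure-injective modules.

\Section{Preliminaries on Flat and Cotorsion Modules}

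 Rings are associative and unital, and modules are left modules unless
stated otherwise.
 Let $S$ be a ring and $\sS$ be a class of $S$-modules.
 We write $\sS^{\perp_1}$ and ${}^{\perp_1}\sS$ for its right and left
$\Ext^1_S$-orthogonal classes.
 The class $\Fil(\sS)$ of \emph{transfinite extensions} of modules
from $\sS$ consists of the unions of continuous well-ordered chains of
modules $(M_i)$ with $M_0=0$ and each $M_{i+1}/M_i$ isomorphic to
a member of~$\sS$.
 Their direct summands form the class $\Fil(\sS)^\oplus$.

\begin{thm} \label{eklof-trlifaj}
\textup{(a)} Let\/ $\sS$ be a set of $S$-modules containing $S$, and
put\/ $\sC=\sS^{\perp_1}$.
 Then ${}^{\perp_1}\sC=\Fil(\sS)^\oplus$, and every $S$-module is
the quotient of a module from ${}^{\perp_1}\sC$ by a submodule
from\/~$\sC$. \par
\textup{(b)} If $\lambda\ge|S|$ is an infinite cardinal, then every flat
$S$-module is a transfinite extension of flat modules of cardinality
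at most~$\lambda$.
\end{thm}

\begin{proof}
 Part~(a) is due to Eklof and Trlifaj~\cite{ET}; see~\cite[Theorem~6.11
and Corollary~6.14]{GT}.
 Part~(b) is~\cite[Lemma~1 and Proposition~2]{BBE}.
\end{proof}

\begin{thm} \label{periodicity}
 If\/ $\dotsb\rarrow E_1\rarrow E_0\rarrow M\rarrow0$ is an exact
sequence of $S$-modules and all the $E_i$ are cotorsion, then $M$ is
cotorsion.
\end{thm}

\begin{proof}
 This form of the periodicity theorem~\cite[Theorem~5.1(2)]{BCE} is
\cite[Corollary~2.2]{Pos}.
\end{proof}

 For an integer $n\ge0$, let $\sF_n(S)$ be the class of
$\aleph_n$-presented flat $S$-modules.
 Let $\sF_\infty(S)$ be the class of all flat $S$-modules.
 Put
$$
 \sC_n(S)=\sF_n(S)^{\perp_1}, \qquad 0\le n\le\infty.
$$
 So $\sC_\infty(S)$ is the class of cotorsion modules, and it is
contained in every $\sC_n(S)$.
 By Theorem~\ref{eklof-trlifaj}, every $S$-module $M$ fits into an exact
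sequence
\begin{equation} \label{precover}
 0\rarrow C'\rarrow G\rarrow M\rarrow0
 \qquad\text{with $G$ flat and $C'$ cotorsion.}
\end{equation}

\begin{lem} \label{restriction}
 Let $R\rarrow A$ be a ring homomorphism, $G$ be a flat $R$-module, and
$M$ be an $A$-module.
 Restriction of scalars followed by composition with
$G\rarrow A\ot_RG$ gives isomorphisms\/
$\Ext^m_A(A\ot_RG,M)\simeq\Ext^m_R(G,M)$ for all $m\ge0$.
 Restriction of scalars takes\/ $\sC_n(A)$ into\/ $\sC_n(R)$ for all\/
$0\le n\le\infty$.
\end{lem}

\begin{proof}
 The functor $A\ot_R{-}$ takes a free resolution of $G$ to a free
resolution of $A\ot_RG$, and it takes $\sF_n(R)$ into $\sF_n(A)$.
\end{proof}

 The next lemma is a variant of the classical induction on
cardinality of~\cite{Gob,Jen}.

\begin{lem} \label{aleph-n}
 Let $n$ be finite and $F\in\sF_n(S)$. \par
\textup{(a)} The projective dimension of $F$ is at most $n+1$, and\/
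$\Ext_S^{n+1}(F,T)=0$ for all $T\in\sC_0(S)$. \par
\textup{(b)} The module $F$ is a direct summand of a flat module having
a resolution of length at most $n+1$ by free modules of rank at
most\/~$\aleph_n$. \par
\textup{(c)} One has\/ $\Ext^m_S(F,C)=0$ for all $C\in\sC_n(S)$ and
$m\ge1$.
\end{lem}

\begin{proof}
 Write $F=\varinjlim_{i\in I}F_i$, where $I$ is a directed poset and
the $F_i$ are finitely generated free modules.
 For a directed subset $J\subset I$, put $F_J=\varinjlim_{i\in J}F_i$.
 Then $F$ is the $\aleph_{n+1}$-directed colimit of the modules $F_J$
with $|J|\le\aleph_n$.
 Being $\aleph_n$-presented, it is a direct summand of one of them.
 So we may assume that $F=F_J$ with $|J|\le\aleph_n$.
 This module has the standard free resolution $L_\bu(J)$ with
$L_m(J)=\bigoplus_{i_0<\dotsb<i_m\text{ in }J}F_{i_0}$.

 (a)~Let $T$ be an $S$-module.
 Put $c=1$ if $T\in\sC_0(S)$ and $c=2$ otherwise.
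 We show by induction on~$n$ that $\Ext^m_S(F_J,T)=0$ for $m\ge n+c$.
 If $n=0$, then $F_J$ is the colimit of a sequence of finitely generated
free modules.
 Its telescope resolution has length~$1$, and the claim follows.

 If $n\ge1$, write $J$ as the union of a continuous well-ordered chain
of directed subsets $J_\alpha$ of cardinality at most~$\aleph_{n-1}$.
 The complexes $K_\alpha=\Hom_S(L_\bu(J_\alpha),T)$ form a continuous
inverse system with surjective maps, and
$H^{m-1}(K_\alpha)=0=H^m(K_\alpha)$ by induction.
 Given an $m$-cocycle $(z_\alpha)$ in
$\varprojlim K_\alpha=\Hom_S(L_\bu(J),T)$, we construct compatible
cochains $y_\alpha$ with $dy_\alpha=z_\alpha$.
 Limit steps are given by continuity.
 At a successor step, choose any $y$ with $dy=z_{\alpha+1}$.
 Its image in $K_\alpha$ differs from $y_\alpha$ by an $(m-1)$-cocycle,
so it equals $y_\alpha+dw$ for some~$w$.
 Lift $w$ to $w'\in K_{\alpha+1}$ and put $y_{\alpha+1}=y-dw'$.

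 (b)~By~(a), the $(n+1)$-st syzygy in $L_\bu(J)$ is projective.
 Truncate the resolution there, and add a free module of rank $\aleph_n$
to the last two terms.
 The last term becomes free by Eilenberg's trick.

 (c)~All the syzygies in $L_\bu(J)$ belong to $\sF_n(S)$.
\end{proof}

 For a module $N$, put $N^+=\Hom_\boZ(N,\boR/\boZ)$.
 This is a module on the other side, and also a compact Hausdorff group
on which the ring acts by continuous maps.
 It is cotorsion, since $\Ext^m_S(F,N^+)\simeq\Tor^S_m(N,F)^+$.
 The natural map $M\rarrow M^{++}$ is a pure monomorphism for every
module~$M$.

\Section{Tensor Products with Flat Cotorsion Modules}

 In this section $R$ and $S$ are rings, $0\le n\le\infty$, and $B$ is
an $S$-$R$-bimodule of type $FP_n$ as a right $R$-module.
 We fix a resolution $(P_\bu,\partial)$ of $B$ by free right
$R$-modules, with $P_p$ finitely generated for $p\le n$.
 The action of each $s\in S$ on $B$ lifts to a chain endomorphism
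$\tilde s$ of~$P_\bu$; we choose such liftings, with $\tilde0=0$.
 Our aim is Proposition~\ref{tensor-prop}.

\begin{lem} \label{tor-lemma}
 Let $N$ be a right $R$-module and $F\in\sF_n(S)$.
 Then
$$
 \Ext_S^{p+1}(F,\Tor^R_p(B,N^+))=0 \qquad\text{for all } p\ge0.
$$
\end{lem}

\begin{proof}
 If $p<n$, then $P_0$,~\dots, $P_{p+1}$ are finitely generated.
 Hence the natural $S$-linear map
$\Tor_p^R(B,N^+)\rarrow\Ext^p_{R^{\mathrm{op}}}(B,N)^+$ is
an isomorphism, and its target is cotorsion.
 If $p>n$, then the projective dimension of $F$ is less than $p+1$ by
Lemma~\ref{aleph-n}(a).

 Let $p=n<\infty$ and $T=\Tor_n^R(B,N^+)$.
 By Lemma~\ref{aleph-n}(a), it suffices to show that $T\in\sC_0(S)$.
 Every module in $\sF_0(S)$ is a direct summand of the colimit $F'$ of
a sequence $S^{m_0}\rarrow S^{m_1}\rarrow\dotsb$, and
$\Ext^1_S(F',T)=\varprojlim^1T^{m_i}$.
 Now $T$ is a quotient of the group $Z$ of $n$-cycles in
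$P_\bu\ot_RN^+$.
 This group is compact Hausdorff, and every $\tilde s$ acts on it
continuously.
 Lifting the matrices of the transition maps entry by entry, we present
the tower $(T^{m_i})$ as a quotient of a tower $(Z^{m_i})$ of compact
groups and continuous homomorphisms.
 The functor $\varprojlim^1$ vanishes on the latter tower by compactness,
and it is right exact on towers.
 So $\varprojlim^1T^{m_i}=0$.
\end{proof}

 We will need a standard convergence lemma.

\begin{lem} \label{staircase}
 Let $K$ be a complex of abelian groups with terms
$K^j=\prod_{q\ge0}K^j_q$ and differential $D=\sum_{r\ge0}d_r$, where
$d_r\colon K^j_q\rarrow K^{j+1}_{q+r}$.
 Let $E^j_q$ be the groups obtained by taking cohomology first with
respect to~$d_0$ and then with respect to~$d_1$.
 If $E^j_q=0$ for a given~$j$ and all~$q$, then $H^j(K)=0$.
\end{lem}

\begin{proof}
 Let $z\in K^j$ be a cocycle whose components of index less than~$q$
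vanish.
 Then $d_0z_q=0$ and $d_1z_q+d_0z_{q+1}=0$.
 As $E^j_q=0$, we have $z_q=d_1y_{q-1}+d_0y_q$ for some
$y_{q-1}\in K^{j-1}_{q-1}$ and $y_q\in K^{j-1}_q$ with $d_0y_{q-1}=0$.
 The components of $z-D(y_{q-1}+y_q)$ of index at most~$q$ vanish.
 Repeat for all~$q$.
 Each index occurs in at most two corrections, so the corrections add up
to an element $y\in K^{j-1}$ with $Dy=z$.
\end{proof}

 Let $F$ be an $S$-module with a free resolution
$\dotsb\rarrow S^{(X_1)}\rarrow S^{(X_0)}$.
 For an $R$-module $C$ and $j\in\boZ$, put
\begin{equation} \label{phi}
 \Phi^j(C)=\prod_{p,q\ge0,\ q-p=j}(P_p\ot_RC)^{X_q}.
\end{equation}
 Since $S$ acts on $P_\bu$ only up to homotopy, the factors do not form
a bicomplex.
 Wall's construction~\cite{Wal} corrects this.

\begin{lem} \label{twisted}
 There is a differential on\/ $\Phi(C)$, natural in $C$, with
the following properties. \par
\textup{(a)} If\/ $\Ext_S^{p+1}(F,\Tor_p^R(B,C))=0$ for all $p\ge0$,
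then $H^1\Phi(C)=0$. \par
\textup{(b)} If $C$ is flat, then $H^1\Phi(C)\simeq\Ext^1_S(F,B\ot_RC)$.
\end{lem}

\begin{proof}
 For right $R$-modules $M$, $N$ and sets $X$, $Y$, let a \emph{matrix}
$M^X\rarrow N^Y$ mean an element of
$\prod_{y\in Y}\bigoplus_{x\in X}\Hom(M,N)$.
 Matrices can be composed, and they induce maps
$(M\ot_RC)^X\rarrow(N\ot_RC)^Y$ natural in~$C$.
 For projective $M$, the group of matrices is an exact functor of~$N$.
 So the usual inductive construction of homotopies between maps of
resolutions works for matrices.

 The differential $S^{(X_{q+1})}\rarrow S^{(X_q)}$ has the form
$y\longmapsto\sum_xs_{yx}x$.
 We construct matrices
$$
 d_r\colon P_p^{X_q}\rarrow P_{p+r-1}^{X_{q+r}}
 \quad\text{such that}\quad \sum\nolimits_{i=0}^rd_id_{r-i}=0
 \quad\text{for all } r\ge0.
$$
 Put $d_0=(-1)^q\partial$ and $d_1=(\tilde s_{yx})$.
 Let $r\ge2$, and suppose that $d_0$,~\dots, $d_{r-1}$ are constructed.
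 Put $D'=d_0+\dotsb+d_{r-1}$ and $u=\sum_{i=1}^{r-1}d_id_{r-i}$.
 Then $(D')^2$ is the sum of $u$ and terms raising $q$ by more than~$r$.
 As $D'$ commutes with $(D')^2$, we get $d_0u=ud_0$.
 So $u$ is a chain map of resolutions raising $p$ by $r-2$.
 For $r=2$ it lifts the square of the differential of
$\Hom_S(S^{(X_\bu)},B)$, which is zero.
 Hence $u$ is null-homotopic for every $r\ge2$, and we can choose $d_r$
with $d_0d_r+d_rd_0=-u$.

 Endow $\Phi(C)$ with the differential $D=\sum_rd_r$; each component of
$Dz$ is a finite sum.
 The $d_0$-cohomology groups are $\Tor_p^R(B,C)^{X_q}$, and $d_1$ acts
on them by $(s_{yx})$.
 In the notation of Lemma~\ref{staircase}, this gives
$E^j_q=\Ext^q_S(F,\Tor^R_{q-j}(B,C))$, and (a)~follows.

 The augmentation $P_0\rarrow B$, extended by zero to the factors with
$p>0$, defines a surjection
$\Phi(C)\rarrow\Hom_S(S^{(X_\bu)},B\ot_RC)$.
 It is a map of complexes, because the $d_r$ with $r\ge2$ take values in
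the factors with $p>0$.
 If $C$ is flat, then the kernel is acyclic with respect to~$d_0$, hence
acyclic by Lemma~\ref{staircase}.
 This proves~(b).
\end{proof}

 The following proposition replaces~\cite[Proposition~2.6]{Pos}.

\begin{prop} \label{tensor-prop}
 Let $G$ be a flat $R$-module belonging to\/ $\sC_n(R)$.
 Then $B\ot_RG$ belongs to\/ $\sC_n(S)$.
\end{prop}

\begin{proof}
 Let $F\in\sF_n(S)$.
 Choose a free resolution of $F$ and form the complexes $\Phi(C)$.
 When $n$ is finite, Lemma~\ref{aleph-n}(b) allows us to assume that
$|X_q|\le\aleph_n$ for all~$q$ and $X_q=\varnothing$ for $q>n+1$.
 By Lemma~\ref{twisted}(b), we have to show that $H^1\Phi(G)=0$.
 By Lemmas~\ref{tor-lemma} and~\ref{twisted}(a), we know that
$H^1\Phi(N^+)=0$ for every right $R$-module~$N$.

 For $j\ge1$, all the nonzero factors in~\eqref{phi} have $p\le n$, so
the free modules $P_p$ occurring there are finitely generated.
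 Hence $\Phi^j\simeq\Hom_R(L_j,{-})$ for a free $R$-module~$L_j$.
 By the Yoneda lemma, $D\colon\Phi^1\rarrow\Phi^2$ is induced by a map
$L_2\rarrow L_1$.
 Let $M$ be its cokernel.
 Then the group of $1$-cocycles in $\Phi(C)$ is $\Hom_R(M,C)$, naturally
in~$C$.

 In particular, the pure monomorphism $\iota\colon M\rarrow M^{++}$ is
a $1$-cocycle in $\Phi(M^{++})$.
 So $\iota=Dy$ for some $y\in\Phi^0(M^{++})$.
 Each component $y_{q,x}\in P_q\ot_RM^{++}$, where $x\in X_q$, lies in
$P_{q,x}\ot_RM^{++}$ for some finitely generated free direct summand
$P_{q,x}$ of~$P_q$.
 Consider the subfunctor
$$
 \Psi(C)=\prod\nolimits_{q\ge0}\prod\nolimits_{x\in X_q}P_{q,x}\ot_RC
 \ \subset\ \Phi^0(C).
$$
 It is isomorphic to $\Hom_R(L_0,{-})$ for a free module $L_0$, and
the restriction of $D$ to $\Psi$ is induced by a map
$\mu\colon M\rarrow L_0$.
 The element $y\in\Psi(M^{++})$ is a map $L_0\rarrow M^{++}$ with
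$y\mu=\iota$.
 Therefore $\mu$ is a pure monomorphism, and its cokernel $H$ is flat.

 When $n$ is finite, the ranks of $L_0$ and $L_1$ are at
most~$\aleph_n$.
 Thus $H\in\sF_n(R)$ in all cases, and $\Ext^1_R(H,G)=0$.
 It follows that $\Hom_R(L_0,G)\rarrow\Hom_R(M,G)$ is surjective.
 So every $1$-cocycle in $\Phi(G)$ is a coboundary.
\end{proof}

\Section{Flaprojective Modules}

\begin{thm} \label{detection}
 Let\/ $0\le n\le\infty$, and let $R\rarrow A$ be a ring homomorphism
such that the right $R$-module $A$ is of type~$FP_n$.
 Then an $A$-module belongs to\/ $\sC_n(A)$ if and only if its
underlying $R$-module belongs to\/ $\sC_n(R)$.
\end{thm}

\begin{proof}
 The ``only if'' part is Lemma~\ref{restriction}.
 Let $C$ be an $A$-module lying in $\sC_n(R)$.
 Choose an exact sequence of $R$-modules
$0\rarrow C'\rarrow G\rarrow C\rarrow0$ as in~\eqref{precover}.
 Then $G$ is flat, and it lies in $\sC_n(R)$ because $C'$ and $C$ do.
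 By Proposition~\ref{tensor-prop} for $S=B=A$, the module $E_0=A\ot_RG$
lies in $\sC_n(A)$, and so also in $\sC_n(R)$.
 The map $G\rarrow C$ factors through an $A$-linear surjection
$E_0\rarrow C$.
 Denote the kernel of the latter by~$C_1$.

 For $H\in\sF_n(R)$, consider the exact sequence
$$
 \Hom_R(H,E_0)\rarrow\Hom_R(H,C)\rarrow\Ext^1_R(H,C_1)
 \rarrow\Ext^1_R(H,E_0)=0.
$$
 Every map $H\rarrow C$ lifts to $G$, as $C'$ is cotorsion, and hence
it lifts to~$E_0$.
 So the first arrow is surjective, and $C_1\in\sC_n(R)$.

 Iterating, we obtain exact sequences of $A$-modules
$0\rarrow C_{i+1}\rarrow E_i\rarrow C_i\rarrow0$ with $C_0=C$ and
$E_i\in\sC_n(A)$ for all $i\ge0$.
 If $n=\infty$, then $C$ is a cotorsion $A$-module by
Theorem~\ref{periodicity}.
 If $n$ is finite and $F\in\sF_n(A)$, then parts~(c) and~(a) of
Lemma~\ref{aleph-n} give
$\Ext^1_A(F,C)\simeq\Ext^{n+2}_A(F,C_{n+1})=0$.
\end{proof}

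\begin{cor} \label{filtration}
 Under the assumptions of Theorem~\ref{detection}, every module in\/
$\sF_n(A)$ is a direct summand of a transfinite extension of modules
$A\ot_RG$ with $G\in\sF_n(R)$.
\end{cor}

\begin{proof}
 There is a set $\sS_0\subset\sF_n(R)$ containing $R$ with
$\sS_0^{\perp_1}=\sC_n(R)$.
 This is clear for finite~$n$, and follows from
Theorem~\ref{eklof-trlifaj} for $n=\infty$.
 Put $\sS=\{A\ot_RG\mid G\in\sS_0\}$.
 By Lemma~\ref{restriction} and Theorem~\ref{detection}, we have
$\sS^{\perp_1}=\sC_n(A)$.
 Hence $\sF_n(A)\subset\Fil(\sS)^\oplus$ by
Theorem~\ref{eklof-trlifaj}(a).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main-infinity}
and~\ref{main-finite}\textup{(a)}]
 Flatness is preserved by induction, transfinite extensions, and direct
summands.
 So Theorem~\ref{main-infinity} is the case $n=\infty$ of
Theorem~\ref{detection} and Corollary~\ref{filtration}.
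 The first assertion of Theorem~\ref{main-finite}(a) follows from
Corollary~\ref{filtration} for finite~$n$.
 If $|A|\le\aleph_n$, then modules of cardinality at most $\aleph_n$ are
$\aleph_n$-presented, so $\sC_n(A)=\sC_\infty(A)$ by
Theorem~\ref{eklof-trlifaj}.
 In this case Theorem~\ref{detection} shows that all $R$-cotorsion
$A$-modules are cotorsion.
\end{proof}

\Section{Commutative Counterexamples}

 In this section we prove Theorem~\ref{main-finite}(b).
 The following observation will distinguish flaprojective modules from
flat ones.

\begin{lem} \label{intersection}
 Let $R\rarrow A$ be a ring homomorphism and $(a_\alpha)$ be a family
of elements of~$A$.
 Suppose that\/ $\bigcap_\alpha a_\alpha L=0$ for all the modules
$L=A\ot_RG$ with $G$ flat over~$R$.
 Then\/ $\bigcap_\alpha a_\alpha M=0$ for all $A/R$-flaprojective
modules~$M$.
\end{lem}

\begin{proof}
 The property passes to submodules, so we may assume that $M$ has
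a filtration $(M_i)$ whose successive quotients are induced from flat
$R$-modules.
 Suppose that $0\ne g\in\bigcap_\alpha a_\alpha M$.
 Then $g\in M_{i+1}\setminus M_i$ for some~$i$.
 The module $M/M_{i+1}$ is flat, so $M_{i+1}$ is pure in $M$ and
$g\in a_\alpha M_{i+1}$ for all~$\alpha$.
 The image of $g$ in $L=M_{i+1}/M_i$ contradicts the assumption.
\end{proof}

 Fix an integer $n\ge0$ and a countable field~$k$, and put
$\kappa=\omega_{n+1}$.
 We first construct a $k$-algebra $A$ and a Hochschild cohomology class
$\theta$ of $A$ of degree $n+2$.
 Then we construct $R\rarrow A$ so that $\theta$ vanishes on~$R$.

 The algebra $A$ has a basis $(e_U)$, where $U$ ranges over the finite
unions of intervals of ordinals $[\alpha,\beta)$ with
$\alpha\le\beta<\kappa$.
 The multiplication is
$$
 e_Ue_{U'}=\begin{cases} e_{U\cup U'}&\text{if }U\cap U'=\varnothing,\\
 0&\text{otherwise.}\end{cases}
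$$
 It is commutative and associative, with unit~$e_\varnothing$.
 Write $e_{\alpha\beta}=e_{[\alpha,\beta)}$.
 The ideal $e_{\alpha\beta}A$ is spanned by the $e_U$ with
$U\supset[\alpha,\beta)$.

 Since $e_{\alpha\beta}e_{\beta\gamma}=e_{\alpha\gamma}$, we have
a direct system of free modules $Au_\alpha$ of rank one with
the transition maps $u_\alpha\longmapsto e_{\alpha\beta}u_\beta$.
 Its colimit $F$ is an $\aleph_{n+1}$-presented flat $A$-module.
 All the $e_{0\alpha}$ are nonzero, so in $F$ we have
\begin{equation} \label{divisible}
 0\ne u_0\in\bigcap\nolimits_{\alpha<\kappa}e_{0\alpha}F.
\end{equation}

 Let $(\Delta_\bu,\partial)$ be the simplicial chain complex over $k$ of
the full simplex with the vertex set~$\kappa$.
 So $\Delta_m$ has the basis $\langle\alpha_0,\dots,\alpha_m\rangle$,
where $\alpha_0<\dotsb<\alpha_m<\kappa$.
 The submodules
$$
 Q_m=\bigoplus_{\alpha_0<\dotsb<\alpha_m}
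 e_{\alpha_0\alpha_m}A\,\langle\alpha_0,\dots,\alpha_m\rangle
 \ \subset\ A\ot_k\Delta_m
$$
form a subcomplex of $A\ot_k\Delta_\bu$.
 Put $B_m=\partial(Q_{m+1})\subset Q_m$.

 As a complex of vector spaces, $Q_\bu$ is a direct sum over the basis
elements~$e_U$.
 The summand indexed by $U$ is spanned by the simplices with
$[\alpha_0,\alpha_m)\subset U$.
 Calling $\alpha\le\beta$ equivalent when $[\alpha,\beta)\subset U$
defines an equivalence relation on $\kappa$, and this summand is
the chain complex of the disjoint union of the full simplices on
the equivalence classes.
 Hence $H_m(Q_\bu)=0$ for $m\ge1$.

 Write $U$ as a disjoint union of nonempty intervals
$[\alpha_i,\beta_i)$, and put
$$
 \delta(e_U)=e_U\sum\nolimits_i
 (\langle\beta_i\rangle-\langle\alpha_i\rangle)
 =\partial\Bigl(e_U\sum\nolimits_i\langle\alpha_i,\beta_i\rangle\Bigr)
 \in B_0.
$$
 The first sum does not depend on the decomposition of $U$, and it is
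additive in disjoint unions.
 So $\delta\colon A\rarrow B_0$ is a $k$-linear derivation.
 (If $U$ and $U'$ intersect, both sides of the Leibniz rule for
$e_Ue_{U'}$ vanish.)

 We regard modules over commutative $k$-algebras as symmetric bimodules,
and write $\sD({-})$ for derived categories of modules.
 Let $X_0=A\oplus B_0$ be the $A$-$A$-bimodule with the obvious right
action and with the left action
$$
 a\cdot(a',b)=(aa',\ ab+\delta(a)a').
$$
 The extension $0\rarrow B_0\rarrow X_0\rarrow A\rarrow0$ defines
a morphism $c(\delta)\colon A\rarrow B_0[1]$ in $\sD(A\ot_kA)$.
 This construction applies to any derivation of a commutative
$k$-algebra, and it is natural in both the algebra and the module.

 Putting $X_m=Q_m$ for $m\ge1$, we get a resolution $X_\bu$ of
the bimodule~$A$.
 Let $\xi\colon B_0\rarrow B_{n+1}[n+1]$ be the morphism in $\sD(A)$
defined by the exact sequence
$0\rarrow B_{n+1}\rarrow Q_{n+1}\rarrow\dotsb\rarrow Q_1\rarrow B_0
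\rarrow0$, and put
$$
 \theta=\xi[1]\circ c(\delta)\colon A\rarrow B_{n+1}[n+2].
$$
 Up to sign, $\theta$ is the class of the exact sequence of bimodules
\begin{equation} \label{theta}
 0\rarrow B_{n+1}\rarrow X_{n+1}\rarrow\dotsb\rarrow X_0\rarrow A
 \rarrow0.
\end{equation}
 Tensoring on the right with a flat $A$-module $L$, we obtain a class
$$
 \theta_L\in\Ext_A^{n+2}(L,\,B_{n+1}\ot_AL).
$$

\begin{prop} \label{obstruction}
 If $L$ is a flat $A$-module and $\theta_L=0$, then\/
$\bigcap_{\alpha<\kappa}e_{0\alpha}L=0$.
\end{prop}

\begin{proof}
 We work with inverse systems of $k$-vector spaces indexed by~$\kappa$.
 Let $\Delta^{\ge\alpha}_\bu\subset\Delta_\bu$ be spanned by
the simplices with $\alpha_0\ge\alpha$.
 The systems $(\Delta_m^{\ge\alpha})_\alpha$ form a resolution of
the constant system~$\underline k$.
 They are projective, as the summand spanned by a simplex with the least
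vertex $\alpha_0$ represents the evaluation at~$\alpha_0$.
 By Mitchell's theorem~\cite{Mit}, a directed set of cofinality
$\aleph_d$ has cohomological dimension exactly $d+1$ over any nonzero
ring.
 Thus the functor
\begin{equation} \label{mitchell}
 \Ext^{n+2}(\underline k,{-})=\varprojlim\nolimits^{n+2}
 \quad\text{is nonzero.}
\end{equation}

 Define a chain map of right $A$-modules
$\psi\colon X_\bu\rarrow A\ot_k\Delta_\bu$ as the inclusion in positive
degrees and by $\psi(a,b)=a\langle0\rangle+b$ in degree zero.
 It lifts the identity map of~$A$.
 We claim that
\begin{equation} \label{support}
 \psi(e_{0\alpha}\cdot X_m)\subset A\ot_k\Delta_m^{\ge\alpha}
 \qquad\text{for all $m\ge0$ and $\alpha<\kappa$.}
\end{equation}
 For $m\ge1$ this holds because
$e_{0\alpha}e_{\alpha_0\alpha_m}=0$ when $\alpha_0<\alpha$.
 For $m=0$, the formula
$\delta(e_{0\alpha})=e_{0\alpha}(\langle\alpha\rangle-\langle0\rangle)$
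gives
$\psi(e_{0\alpha}\cdot(a,b))=e_{0\alpha}a\langle\alpha\rangle
+e_{0\alpha}b$.
 Here $e_{0\alpha}b\in\partial(e_{0\alpha}Q_1)$, so the case $m=1$
applies.

 Let $P_\bu$ be a free resolution of the $A$-module~$L$.
 Lift the identity of $L$ to a chain map $\phi$ from $P_\bu$ to
the resolution of $L$ obtained by tensoring~\eqref{theta} with~$L$.
 The component $\phi_{n+2}$ represents $\pm\theta_L=0$.
 So $\phi_{n+2}=h\partial$ for some
$h\colon P_{n+1}\rarrow B_{n+1}\ot_AL$.
 Replacing $\phi_{n+1}$ by $\phi_{n+1}-h$, we get an $A$-linear chain
map $\phi\colon P_\bu\rarrow X_\bu\ot_AL$ which lifts the identity and
vanishes in degrees $\ge n+2$.

 Suppose that $0\ne g\in\bigcap_\alpha e_{0\alpha}L$.
 Choose a $k$-linear map $\lambda\colon L\rarrow k$ with $\lambda(g)=1$.
 The composition
$$
 P_\bu\xrightarrow{\ \phi\ }X_\bu\ot_AL
 \xrightarrow{\ \psi\ot1\ }L\ot_k\Delta_\bu
 \xrightarrow{\ \lambda\ot1\ }\Delta_\bu
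$$
lifts $\lambda$, vanishes in degree $n+2$, and takes $e_{0\alpha}P_\bu$
into $\Delta_\bu^{\ge\alpha}$ by~\eqref{support}.
 So it defines a map of complexes of inverse systems
$(e_{0\alpha}P_\bu)_\alpha\rarrow(\Delta_\bu^{\ge\alpha})_\alpha$,
where all the transition maps are inclusions.

 Since $L$ is flat, $e_{0\alpha}P_\bu=e_{0\alpha}A\ot_AP_\bu$ is
a resolution of $e_{0\alpha}A\ot_AL=e_{0\alpha}L$.
 Hence the morphism $\underline k\rarrow(e_{0\alpha}L)_\alpha$ given by
$g$ lifts to a chain map
$(\Delta_\bu^{\ge\alpha})_\alpha\rarrow(e_{0\alpha}P_\bu)_\alpha$.
 Composing the two maps, we get an endomorphism of a projective
resolution of $\underline k$ which lifts the identity and vanishes in
degree $n+2$.
 Then $\Ext^{n+2}(\underline k,{-})=0$, contrary to~\eqref{mitchell}.
\end{proof}

 We turn to the construction of~$R$.
 Let $\bx=(x_1,\dots,x_n)$ be a sequence of variables (empty if $n=0$).
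 For an $A[\bx]$-module $V$, the Koszul complex $K_\bu(\bx;V)$, viewed
as a complex of $A$-modules, represents $A\ot^{\mathbb L}_{A[\bx]}V$ in
$\sD(A)$.
 We need a module with a prescribed Koszul complex.

 Let $Y=(Y_n\rarrow\dotsb\rarrow Y_0)$ be a complex of $A$-modules.
 For $v\in\boZ^n$, put $J_v=\{j\mid v_j<0\}$.
 Define a $\boZ^n$-graded $A$-module $\widetilde Y$ by
$$
 \widetilde Y_v=\begin{cases}
 Y_i&\text{if }J_v=\{1,\dots,i\}\text{ for some }0\le i\le n,\\
 0&\text{otherwise.}\end{cases}
$$
 Let $x_j$ act on $\widetilde Y$, raising $v_j$ by one, as follows.
 If $v_j\ne-1$, then $J_v$ does not change, and $x_j$ acts on
$\widetilde Y_v$ by the identity map.
 If $v_j=-1$, then $x_j$ acts by the differential $Y_j\rarrow Y_{j-1}$
when $J_v=\{1,\dots,j\}$, and by zero otherwise.

\begin{lem} \label{koszul}
 The rule $Y\longmapsto\widetilde Y$ is an exact functor with values in
$A[\bx]$-modules.
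 It takes a module $M$ placed in degree zero to $M[\bx]$.
 The complex of $A$-modules $K_\bu(\bx;\widetilde Y)$ is the direct sum
of an acyclic complex and a complex isomorphic to $Y$, by an isomorphism
equal in degree zero to the identity\/ $\widetilde Y_{(0,\dots,0)}=Y_0$.
\end{lem}

\begin{proof}
 For $j\ne l$, the operators $x_j$ and $x_l$ clearly commute on
$\widetilde Y_v$ unless $v_j=v_l=-1$.
 In the remaining case both compositions vanish, as $Y$ is a complex.
 Exactness and the second assertion are immediate.

 The Koszul complex is $\boZ^n$-graded.
 Its component of degree $v$ is $\bigoplus_J\widetilde Y_{v-1_J}$, where
$1_J$ is the characteristic vector of $J\subset\{1,\dots,n\}$.
 If $v_j\ne0$ for some~$j$, this component is the cone of
an isomorphism given by~$x_j$, so it is acyclic.
 For $v=0$ only the sets $J=\{1,\dots,i\}$ contribute, and we obtain
the complex $Y$ up to the signs of the differentials.
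\end{proof}

 Take $Y=(Q_{n+1}\rarrow\dotsb\rarrow Q_1)$, with $Q_1$ in degree zero,
and put $V=\widetilde Y$.
 The differential of $Q_\bu$ defines a surjective map of complexes
$\varepsilon\colon Y\rarrow B_0$.
 Its kernel has homology only in degree~$n$, equal to~$B_{n+1}$.
 Up to sign, $\xi$ is the connecting morphism of the resulting
distinguished triangle; in particular, $\xi\varepsilon=0$ in $\sD(A)$.
 Lemma~\ref{koszul} gives an exact sequence of $A[\bx]$-modules
$$
 0\rarrow W\rarrow V\overset{\tilde\varepsilon}\rarrow B_0[\bx]\rarrow0,
 \qquad H_iK_\bu(\bx;W)=0\ \text{ for } i<n.
$$
 Extend $\delta$ to a $k[\bx]$-linear derivation
$A[\bx]\rarrow B_0[\bx]$, and define
$$
 R=\{(a,w)\in A[\bx]\oplus V\mid\delta(a)=\tilde\varepsilon(w)\},
 \qquad (a,w)(a',w')=(aa',\ aw'+a'w).
$$
 This is a commutative $k[\bx]$-algebra, with $x_j=(x_j,0)$.
 It is a square-zero extension of $A[\bx]$ by~$W$.
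 Let $\pi\colon R\rarrow A$ be the surjective ring homomorphism
$(a,w)\longmapsto a|_{\bx=0}$.

\begin{prop} \label{ring-R}
\textup{(a)} The $R$-module $A$ is of type $FP_n$.
 If $n\ge1$, then the kernel of $\pi$ is generated by
$x_1$,~\dots,~$x_n$. \par
\textup{(b)} If $G$ is a flat $R$-module and $L=A\ot_RG$, then
$\theta_L=0$.
\end{prop}

\begin{proof}
 (a)~For $n=0$ this follows from the surjectivity of~$\pi$.
 Let $n\ge1$.
 The Koszul homology sequence of
$0\rarrow W\rarrow R\rarrow A[\bx]\rarrow0$ shows that
$H_0K_\bu(\bx;R)\simeq A$ and $H_iK_\bu(\bx;R)=0$ for $0<i<n$.
 So the sequence
$$
 K_n(\bx;R)\rarrow\dotsb\rarrow K_0(\bx;R)\rarrow A\rarrow0
$$
is exact, and the modules $K_i(\bx;R)$ are finitely generated and free.

 (b)~View $A$-modules as $A[\bx]$-modules on which $\bx$ acts by zero.
 Let $\rho\colon V\rarrow B_0$ be the $A[\bx]$-linear map
$w\longmapsto\tilde\varepsilon(w)|_{\bx=0}$.
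 By Lemma~\ref{koszul}, adjunction gives isomorphisms
$$
 \Hom_{\sD(A[\bx])}(V,N)\simeq
 \Hom_{\sD(A)}(A\ot^{\mathbb L}_{A[\bx]}V,\,N)\simeq\Hom_{\sD(A)}(Y,N),
$$
natural in $N\in\sD(A)$.
 A morphism $Y\rarrow B_0$ is determined by its effect on $H_0$, so
$\rho$ corresponds to~$\varepsilon$.
 Hence $\xi\rho=0$ in $\sD(A[\bx])$, and by restriction of scalars also
in $\sD(R\ot_kR)$.

 The projection $\nu\colon R\rarrow V$, \ $(a,w)\longmapsto w$, is
a derivation, and $\delta\pi=\rho\nu$ by the definition of~$R$.
 Therefore, in $\sD(R\ot_kR)$ we have
$$
 \theta\circ\pi=\xi[1]\circ c(\delta\pi)=\xi[1]\circ c(\rho\nu)
 =(\xi\rho)[1]\circ c(\nu)=0.
$$
 Apply the exact functor ${-}\ot_RG$.
 We find that the composition of $G\rarrow L$ with $\theta_L$ vanishes
in $\sD(R)$.
 By Lemma~\ref{restriction}, this means that $\theta_L=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-finite}\textup{(b)}]
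 The rings $R$ and $A$ have cardinality $\aleph_{n+1}$, and
$\pi$ has the required finiteness properties by
Proposition~\ref{ring-R}(a).
 By Propositions~\ref{ring-R}(b) and~\ref{obstruction}, the family
$(e_{0\alpha})_{\alpha<\kappa}$ satisfies the assumption of
Lemma~\ref{intersection}.
 In view of~\eqref{divisible}, the flat module $F$ is not
$A/R$-flaprojective.
\end{proof}

\begin{rems}
 (1)~There are injective counterexamples as well.
 The ring $R\times A$ is of type $FP_n$ over its subring $R$, and
an $A$-module is cotorsion over $R\times A$ only if it is cotorsion
over~$A$.

 (2)~Bass' proof of Theorem~P shows that a ring is left perfect as soon
as its countably presented flat left modules are projective.
 The relative version of this criterion is false.
 By Theorem~\ref{main-finite}(a), in the example above even all
the $\aleph_n$-presented flat $A$-modules are $A/R$-flaprojective.
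\end{rems}

\Section{Noetherian Algebras}

 In this section $R$ is a commutative ring and $A$ is an $R$-algebra; so
the image of $R$ is central in~$A$.
 One implication in Theorem~\ref{main-noetherian} needs no further
assumptions.

\begin{prop} \label{fibers}
 If $R\rarrow A$ is relatively left perfect, then the ring
$D=A\ot_Rk(\p)$ is left perfect for every prime ideal\/ $\p\subset R$.
\end{prop}

\begin{proof}
 Any $D$-module $C$ is a vector space over $k(\p)$.
 So it is cotorsion over $R$ by Lemma~\ref{restriction}, and hence
over~$A$.
 Every element of $D$ is the product of a central unit and the image of
an element of~$A$.
 Thus every descending sequence of principal right ideals in $D$ has
the form $a_1D\supset a_1a_2D\supset\dotsb$ with $a_i\in A$.

 Let $F$ be the flat $A$-module with generators $u_i$ and relations
$u_i=a_iu_{i+1}$, where $i\ge1$.
 Then $\Ext^1_D(D\ot_AF,C)\simeq\Ext^1_A(F,C)=0$ for all $D$-modules
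$C$, so $D\ot_AF$ is projective.
 By~\cite[Lemma~1.3]{Bas}, projectivity of this module implies that
the sequence of right ideals terminates.
 Hence $D$ is left perfect.
\end{proof}

 For the converse, recall the following theorem of Gruson and Jensen
(see~\cite[Theorem~B.16]{JL} or~\cite[Section~12.1.1]{Pre}).
 Consider the Grothendieck category of additive functors from finitely
presented right $A$-modules to abelian groups.
 The rule $F\longmapsto{-}\ot_AF$ is a fully faithful functor from left
$A$-modules to this category.
 A map of modules becomes a monomorphism if and only if it is a pure
monomorphism.
 The injective objects are, up to isomorphism, the functors ${-}\ot_AE$
with $E$ pure-injective.
 Consequently, every module $F$ has a pure embedding into
a pure-injective module $E$, its \emph{pure-injective envelope}, such
that ${-}\ot_AF$ is an essential subfunctor of ${-}\ot_AE$.

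\begin{lem} \label{critical}
 Assume that $A$ is right Noetherian and all the rings $A\ot_Rk(\p)$ are
right Artinian.
 Let $H\ne0$ be a flat $A$-module.
 Then there are a finitely generated right $A$-module $M$ and a prime
ideal\/ $\p\subset R$ such that \par
\textup{(a)} $M\ot_AH\ne0$, and every $r\in R\setminus\p$ acts
bijectively on $M\ot_AH$; \par
\textup{(b)} every nonzero submodule of $M$ contains $Mr$ for some
$r\in R\setminus\p$.
\end{lem}

\begin{proof}
 Call a finitely generated right $A$-module $M$ \emph{critical} if
$M\ot_AH\ne0$, but $(M/M')\ot_AH=0$ for all submodules $M'\ne0$.
 Since $A$ is right Noetherian, it has a critical quotient module.
 Since $H$ is flat, nonzero submodules of critical modules are critical.

 Choose a critical module $M_0$ whose annihilator in $A$ is maximal
among the annihilators of critical modules.
 The kernel of any $r\in R$ on $M_0$ is a submodule.
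 If it is nonzero, then $M_0r=0$ by maximality.
 Hence $\p=\{r\in R\mid M_0r=0\}$ is a prime ideal, and the elements of
$R\setminus\p$ act injectively on~$M_0$.

 The localization $(M_0)_\p\supset M_0$ is a nonzero right module over
$A\ot_Rk(\p)$, so it has a simple submodule~$T$.
 The module $M=M_0\cap T$ is nonzero, hence critical.
 For $r\notin\p$, the map $r\colon M\rarrow M$ is injective and
$(M/Mr)\ot_AH=0$.
 This proves~(a).
 If $0\ne M'\subset M$, then $M'_\p=T=M_\p$.
 As $M$ is finitely generated and $R$ acts centrally, (b)~follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-noetherian}]
 (1)~$\Longrightarrow$~(2) is Proposition~\ref{fibers}.

 (2)~$\Longrightarrow$~(3)
 Over a left perfect ring, every nonzero right module has a simple
submodule~\cite[Theorem~P]{Bas}.
 So Noetherian right modules over such a ring have finite length.
 It remains to note that $A\ot_Rk(\p)$ is right Noetherian.

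 (3)~$\Longrightarrow$~(1)
 Let $C$ be an $A$-module that is cotorsion over $R$, and let
$0\rarrow C'\rarrow F\rarrow C\rarrow0$ be a sequence of $A$-modules as
in~\eqref{precover}.
 Then $F$ is flat over $A$ and cotorsion over~$R$.
 It suffices to prove that $F$ is cotorsion over $A$, because cotorsion
modules are closed under cokernels of monomorphisms.

 Let $F\rarrow E$ be the pure-injective envelope and $H=E/F$.
 The module $E$ is a direct summand of $F^{++}$, so it is cotorsion.
 It is also flat, as $F^+$ is injective and $A$ is right Noetherian.
 Hence its pure quotient $H$ is flat.
 We will show that $H=0$.

 Suppose otherwise, and take $M$ and $\p$ from Lemma~\ref{critical}.
 Consider the exact sequence of $R$-modules
$$
 0\rarrow M\ot_AF\rarrow M\ot_AE\rarrow M\ot_AH\rarrow0.
$$
 Tensoring a resolution of $M$ by finitely generated free modules
with $F$, we get a resolution of the $R$-module $M\ot_AF$ by finite
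direct sums of copies of~$F$.
 By Theorem~\ref{periodicity}, the $R$-module $M\ot_AF$ is cotorsion.

 Choose $0\ne h\in M\ot_AH$.
 By Lemma~\ref{critical}(a), there is an $R$-linear map
$R_\p\rarrow M\ot_AH$ taking $1$ to~$h$.
 Since $R_\p$ is flat over $R$, this map lifts to $M\ot_AE$.
 So $h$ has a preimage $e\in M\ot_AE$ that is divisible by every
$r\in R\setminus\p$.

 The subfunctor of ${-}\ot_AE$ generated by $e$ is nonzero.
 Its value at a finitely presented module $N$ consists of the elements
$(f\ot1)(e)$ with $f\colon M\rarrow N$.
 If $f$ is not injective, then $fr=0$ for some $r\notin\p$ by
Lemma~\ref{critical}(b), and so $(f\ot1)(e)=0$.
 If $f$ is injective, then $(f\ot1)(h)\ne0$ by the flatness of $H$, and
so $(f\ot1)(e)\notin N\ot_AF$.
 Thus our subfunctor has zero intersection with the essential subfunctor
${-}\ot_AF$, a contradiction.
\end{proof}

\begin{ex}
 Let $R\rarrow A$ be a homomorphism of commutative rings with $A$
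Noetherian.
 By Theorem~\ref{main-noetherian}, it is relatively perfect if and only
if no two primes $\mathfrak q\subsetneq\mathfrak q'$ of $A$ lie over
the same prime of~$R$.
 This holds for integral homomorphisms, and for the henselization and
strict henselization of a Noetherian local ring.
 If $A$ is of finite type over $R$, the condition says that
$R\rarrow A$ is quasi-finite.
\end{ex}

\begin{quest}
 The Noetherian assumption cannot be removed from
Theorem~\ref{main-noetherian}, since every fiber of the surjections in
Theorem~\ref{main-finite}(b) is a field or zero.
 We do not have a characterization of relatively left perfect
homomorphisms between arbitrary rings.
 Can one be given in terms of intersections of definable subgroups of
flat modules, extending the necessary condition that comes from
Lemma~\ref{intersection}?
\end{quest}

\bigskip
\end{document}
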